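# A short proof that the convergence and extension property implies the expansion condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Lepowsky and Zhang proved that the convergence and extension property, together with a condition on finitely generated modules, implies the convergence and expansion conditions needed for their associativity isomorphisms. We give a short proof in the original generality: Möbius or conformal vertex algebras, arbitrary grading groups, logarithms, and either products or iterates. The main point is that the expansion coefficients of a four-point function span a module, whose Jacobi identity follows from locality by cancelling a polynomial.

## 1. Introduction

### Previous results

The theorem proved here is Theorem 11.4 of [VII]. It generalizes a theorem of Huang [H1] for semisimple categories.

The proof in [VII] works inside $(W_1\otimes W_2)^*$. It normalizes the exponents in an expansion of the four-point function, and then computes the action of $L(0)$ and of arbitrary words in the vertex operators on the coefficients. To see that the coefficients generate a module, it invokes Theorem 9.17 of [VI], the main technical result of that paper. That result rests in turn on the two-point compatibility condition of [V, §8], and on Theorems 5.44 and 5.45 of [IV], whose proofs take ten more pages.

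Huang later observed that the same proof works under a weaker hypothesis [H2]. He also extended the theory to categories that are not closed under contragredients [H3]. Miyamoto [M] gave a direct proof of associativity for $C_1$-cofinite $\mathbb N$-gradable modules over a vertex operator algebra, using Fuchsian systems. The theorem below assumes neither $C_1$-cofiniteness nor differential equations.

### What is new

The theorem is not new; the proof is. It simplifies the earlier argument in three ways.

1. We construct the intermediate module $M$ itself, as the span of the expansion coefficients. One Taylor expansion of the Ward identity gives the intertwining Jacobi identity. Stability, the grading and the lower bound are read off from it, with no computation with words.
2. The Jacobi identity on $M$ follows from a short cancellation argument (Lemma 3). Together with item 1, this replaces Theorem 9.17 of [VI] and the theory of compatibility conditions.
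3. Products and iterates are handled by one argument, and so are $V$ and $\mathfrak{sl}_2$ in the Ward identities.

From [IV]–[VII] we use only definitions. The only results quoted are the two foundational facts (S1) and (S2) below. The construction also gives the operator product expansion directly (§5). The separate matter of verifying the hypothesis by differential equations [VII, §11.2] is not treated here.

Several ingredients are borrowed. Freezing one variable and regarding the coefficients as maps between the other two modules is Miyamoto's viewpoint [M], and is related to Li's Hom functor [L]. Cancelling a power of $y-x$ is a classical device for annihilation arguments [DL, Ch. 11], used recently in [GY]. The way the tensor product supplies finite-dimensionality in Step 4 follows [VII]. Lemmas 1 and 2 are standard (compare [V]), and we include their proofs.

## 2. Definitions and statement

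### Modules

Let $V$ be a strongly $A$-graded Möbius or conformal vertex algebra, and let $\tilde A\supset A$ be an abelian group [I]. A *module* means a doubly graded generalized $V$-module $W=\bigoplus W^{(\beta)}_{[h]}$. Here $\beta\in\tilde A$ is the *degree*, and the *weight* $h\in\mathbb R$ is the generalized $L(0)$-eigenvalue. "Homogeneous" refers to both gradings. Homomorphisms and intertwining operators respect degrees. Put $\mathcal N=L(0)-\mathrm{wt}$.

A module is *lower bounded* if the weights in each degree are bounded below. It is *strongly graded* if each $W^{(\beta)}_{[h]}$ is finite dimensional and $W^{(\beta)}_{[h-k]}=0$ for all large integers $k$.

We keep the standing assumptions of the theory [VI, Assumption 10.1]. Thus $\mathcal C$ is a full subcategory of the strongly graded modules, and $\mathcal N$ is nilpotent on each object. Moreover $\mathcal C$ is closed under contragredients, finite direct sums, images and $P(z)$-tensor products. The *semisimple case* is the version of the theory in which $\mathcal N=0$ on all objects.

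### Intertwining operators

Write $Y(v,y)=\sum v_ny^{-n-1}$. Introduce a symbol $\omega$ with $\omega_n=L(n-1)$ for $n=0,1,2$. If $V$ is conformal, take $\omega$ to be the conformal vector.

An intertwining operator of type $\binom{W}{X_1\,X_2}$ is a series
$$\mathcal Y(a,x)b=\sum_s C_s(a\otimes b)\,x^s,\qquad C_s:X_1\otimes X_2\to W[\log x],$$
with $C_{s-k}(a\otimes b)=0$ for large integers $k$, such that
$$\mathcal Y(L(-1)a,x)=\tfrac{d}{dx}\mathcal Y(a,x)\tag{D}$$
and
$$\sum_{i\ge0}\tbinom mi(-x)^i\,v_{m+n-i}\mathcal Y(a,x)b=\sum_{i\ge0}\tbinom ni x^{n-i}\,\mathcal Y(v_{m+i}a,x)b+\sum_{i\ge0}\tbinom mi(-x)^{m-i}\,\mathcal Y(a,x)v_{n+i}b.\tag{J}$$
We require (J) for $v\in V$ and $m,n\in\mathbb Z$, which is the Jacobi identity. We also require it for $v=\omega$, $m=0$ and $n=0,1,2$, which gives the $\mathfrak{sl}_2$ relations.

Take $(v,m,n)=(\omega,0,1)$ and use (D). For homogeneous $a,b$ and $h=\mathrm{wt}\,a+\mathrm{wt}\,b+s$, this gives
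$$(L(0)-h)\,C_s(a\otimes b)=\partial_{\log x}C_s(a\otimes b)+C_s(\mathcal Na\otimes b+a\otimes\mathcal Nb).\tag{1}$$
The operations applied to $C_s$ in (1) commute, and those on the right are locally nilpotent. Hence $C_s(a\otimes b)$ has weight $h$. Exponentiating gives
$$e^{\zeta L(0)}\mathcal Y(a,x)b=\mathcal Y(e^{\zeta L(0)}a,e^\zeta x)\,e^{\zeta L(0)}b,\qquad \log(e^\zeta x):=\zeta+\log x.\tag{2}$$

We quote two facts.

**(S1)** For objects of $\mathcal C$, substituting $x=z$ with a fixed value of $\log z$ is a bijection from intertwining operators to $P(z)$-intertwining maps [III, Proposition 4.8].

**(S2)** Let $M$ be a lower bounded module on which $\mathcal N$ is nilpotent. Its graded dual $M'$, with $(M')^{(\beta)}_{[h]}=(M^{(-\beta)}_{[h]})^*$, is again such a module. The action is by the transposes of
$$Y\big(e^{yL(1)}(-y^{-2})^{L(0)}v,\,y^{-1}\big)\quad\text{and}\quad L(-j),\tag{3}$$
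and the natural map $M\to M''$ is a homomorphism. This is the contragredient construction of [FHL, §§5.2–5.3] and [I, §2]. Finite-dimensionality is needed there only to obtain $M=M''$.

The *$P(z)$-action* on $(X_1\otimes X_2)^*$ is also given by the transposes of (3), with each $v_n$ and $\omega_n$ replaced according to the rule
$$v_n\ \longmapsto\ \sum_{i\ge0}\tbinom ni z^{n-i}\,v_i\otimes1+1\otimes v_n.\tag{4}$$
The tensor product $X_1\boxtimes_{P(z)}X_2$ is the object of $\mathcal C$ with a $P(z)$-intertwining map $a\otimes b\mapsto a\boxtimes b$ through which every other one in $\mathcal C$ factors uniquely.

### Four-point functions

Let $\mathcal Y_1,\mathcal Y_2$ be composable intertwining operators among objects of $\mathcal C$. Take $w_i\in W_i$ for $i=1,2,3$ and $w'\in W_4'$, and put $z_0=z_1-z_2$. The following notation covers both kinds of composition.

| | product | iterate |
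|---|---|---|
| $F$ | $\langle w',\mathcal Y_1(w_1,z_1)\mathcal Y_2(w_2,z_2)w_3\rangle$ | $\langle w',\mathcal Y_1(\mathcal Y_2(w_1,z_0)w_2,z_2)w_3\rangle$ |
| domain | $\lvert z_1\rvert>\lvert z_2\rvert>0$ | $\lvert z_2\rvert>\lvert z_0\rvert>0$ |
| $(a,b,c)\in X_1\times X_2\times X_3$ | $(w_1,w_2,w_3)$ | $(w_2,w_3,w_1)$ |
| $(u,t)$ | $(z_2,z_0)$ | $(z_1,z_2)$ |
| $(p,q)$ | $(z_2,0)$ | $(0,z_1)$ |

In both cases $a,b,c$ sit at the points $p+t,\ p,\ q$, and $|p-q|=|u|$. The series $F$ is summed over the weights of the intermediate module. Let $\Omega$ be the region $|z_1|>|z_2|>|z_0|>0$.

The **convergence condition** says that every $F$ converges absolutely on its domain.

The **convergence and extension property** says this and the following. Given $\mathcal Y_1,\mathcal Y_2$ and $\beta\in\tilde A$, there is an integer $N_\beta$. Given also $w'$ and $c$, there is an integer $K$. For all homogeneous $a,b$ of total degree $\beta$, the function $F$ continues analytically to a finite sum
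$$\sum_k u^{r_k}t^{s_k}(\log u)^{i_k}(\log t)^{j_k}f_k(t/u),\qquad i_k<K,\quad \mathrm{wt}\,a+\mathrm{wt}\,b+s_k>N_\beta.\tag{E}$$
Here $r_k,s_k\in\mathbb R$, $i_k,j_k\in\mathbb N$, and each $f_k$ is holomorphic on the unit disc. In the semisimple case one requires $i_k=j_k=0$.

As in [VII], we use (E) as an equality near any chosen point of $\Omega$, with chosen branches. The choices do not matter. Indeed, $\Omega$ is connected, and a change of branch preserves the shape of (E) and replaces each $\mathcal Y_j$ by an intertwining operator $\mathcal Y_j(\cdot,e^{2\pi ik}x)$.

The **expansion condition** says the following. Fix a point of $\Omega$, with coordinates $(u_0,t_0)$, and a composable pair of intertwining maps there. By (S1), these are values of operators $\mathcal Y_1,\mathcal Y_2$. Fix $w'$ and $c$, and give $(X_1\otimes X_2)^*$ the $P(t_0)$-action. Then there are functionals $\lambda_h\in(X_1\otimes X_2)^*$, $h\in\mathbb R$, each supported in finitely many degrees, such that:

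- **(X1)** $(L(0)-h)^N\lambda_h=0$ for some $N$ independent of $h$. In the semisimple case $N=1$.
- **(X2)** The series $\sum_h(e^{\zeta L(0)}\lambda_h)(a\otimes b)$ converges absolutely for $\zeta$ in a neighbourhood of $0$ independent of $a,b$. At $\zeta=0$ its sum is the value of $F$.
- **(X3)** The smallest doubly graded subspace that contains all the $\lambda_h$ and is stable under $V$ and $\mathfrak{sl}_2$ is strongly graded.
- **(X4)** The smallest such subspace containing a single $\lambda_h$ is a submodule of an object of $\mathcal C$ lying in $(X_1\otimes X_2)^*$.

The convergence and expansion conditions are each defined as either of two equivalent statements, one for products and one for iterates ([V, Definition 7.4], [VI, Definition 9.28]). As in [VII], we prove the statement of the same kind as the hypothesis.

> **Theorem** ([VII, Theorem 11.4]). Suppose that:
>
> 1. every finitely generated lower bounded module (with $\mathcal N=0$, in the semisimple case) is an object of $\mathcal C$;
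> 2. the convergence and extension property holds in $\mathcal C$, either for products or for iterates.
>
> Then the convergence and expansion conditions hold in $\mathcal C$.

The convergence condition is contained in hypothesis 2, by (S1). From now on fix $\mathcal Y_1,\mathcal Y_2$, and choose $R$ with $\mathcal N^R=0$ on the five modules involved.

## 3. Three lemmas

Let $f(y)$ be a rational function with Laurent expansion $\sum f_k(y-z)^k$ at $z$. Put $v[f]_z=\sum f_kv_k$. Define $v[f]_\infty$ in the same way from the expansion $\sum f_ky^k$ at $\infty$. The sums $v[f]_zw$ and $w'\circ v[f]_\infty$ are finite. We allow $v=\omega$ when $f$ is a polynomial of degree at most $2$.

**Lemma 1.** *Suppose that $F$ converges absolutely on its domain, for all vectors.*

*(a) $F$ is holomorphic, and for $i=1,2$, applying $\partial/\partial z_i$ to $F$ replaces $w_i$ by $L(-1)w_i$.*

*(b) (Ward identity.) Let $f$ have poles only in $\{z_1,z_2,0,\infty\}$. Let $F_1,F_2,F_3,F_\infty$ be obtained from $F$ by applying $v[f]_{z_1}$, $v[f]_{z_2}$, $v[f]_0$, $v[f]_\infty$ to $w_1,w_2,w_3,w'$ respectively. Then $F_\infty=F_1+F_2+F_3$.*

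*Proof.* (a) Let $\xi,\eta$ be the arguments of $\mathcal Y_1,\mathcal Y_2$, and take homogeneous vectors. By (1), the term of intermediate weight $h$ has the form
$$\xi^{\alpha-h}\eta^{h-\gamma}Q_h(\log\xi,\log\eta).$$
Here $\alpha,\gamma$ are real constants, and $Q_h$ has degree less than $3R$ in each variable.

Fix $|\xi|$ and $|\eta|$, and let each of $\arg\xi$ and $\arg\eta$ take $3R$ values. Lagrange interpolation bounds the coefficients of $Q_h$ by a constant times the sum of $|Q_h|$ over this grid, uniformly in $h$. So $F$ converges absolutely monomial by monomial. Since the exponents are real, the convergence is locally uniform.

Now differentiate termwise and use (D). For iterates, use also (J) for $\mathcal Y_2$ with $(v,m,n)=(\omega,0,0)$.

(b) By linearity, take $f=(y-z_1)^m(y-z_2)^ny^l$. Treat the arguments of $\mathcal Y_1,\mathcal Y_2$ as formal variables. Insert between the two operators the expansion of $f$ in the annulus that separates them. For products and iterates respectively, this gives
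$$S=\sum_{i,j\ge0}\tbinom mi\tbinom nj(-z_1)^{m-i}(-z_2)^j\,\langle w',\mathcal Y_1(w_1,z_1)\,v_{l+n+i-j}\,\mathcal Y_2(w_2,z_2)w_3\rangle,$$
$$S=\sum_{i,j\ge0}\tbinom li\tbinom mj z_2^{\,l-i}(-z_0)^j\,\langle w',\mathcal Y_1(v_{m+n+i-j}\,\mathcal Y_2(w_1,z_0)w_2,z_2)w_3\rangle.$$
By lower truncation, a given power of the argument of $\mathcal Y_2$ involves finitely many $j$, and then finitely many $i$. So we may sum in either order.

- For products, sum over $j$ using (J) for $\mathcal Y_2$ with indices $(n,l+i)$. This gives $S=F_2+F_3$. Summing instead over $i$, using (J) for $\mathcal Y_1$ with indices $(m,l+n-j)$, gives $S=F_\infty-F_1$.
- For iterates, the indices $(m,n+i)$ and $(m+n-j,l)$ give $S=F_1+F_2$ and $S=F_\infty-F_3$ in the same way.

In each case the remaining sum is the binomial series of the remaining factor of $f$. Thus each of $F_1,F_2,F_3,F_\infty$ appears as a finite sum of four-point series, multiplied by Laurent coefficients of $f$ expanded in powers of $\eta/\xi$. All these factors converge absolutely on the domain, so we may substitute numbers. ∎

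Let $\mathcal S_\rho$ be the ring of formal series that are finite sums $\sum_kx^{s_k}(\log x)^{j_k}g_k(x)$, where $s_k\in\mathbb R$, $j_k\in\mathbb N$, and $g_k$ is a power series converging for $|x|<\rho$.

**Lemma 2.** *If a branch of the sum of an element of $\mathcal S_\rho$ vanishes on a nonempty open set, then the element is zero.*

*Proof.* The sum is a holomorphic function of $\ell=\log x$ on a left half-plane, so it vanishes identically. Suppose the series is nonzero. Let $s$ be its least exponent, and let $j$ be the highest power of $\log x$ that accompanies $x^s$. Divide by $e^{s\ell}\ell^j$ and let $\ell\to-\infty$. The limit is the nonzero coefficient of $x^s(\log x)^j$, a contradiction. ∎

The next lemma is the key one.

**Lemma 3.** *Let $X$ be a module, and let $M$ be a vector space with a linear map $Y:V\otimes M\to M((y))$. Suppose that $M$ is spanned by the coefficients of series $\phi(x)b$, where $b\in X$ and $\phi(x)$ runs through a family of linear maps $X\to M[\log x]\{x\}$. Assume:*

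- *the exponents of $x$ in each $\phi(x)b$ are real and bounded below;*
- *for each $\phi$ and each $v\in V$, and all large $k$,*
$$(y-x)^k\,Y(v,y)\phi(x)=(y-x)^k\,\phi(x)Y(v,y).\tag{5}$$

*Then the Jacobi identity, the vacuum axiom and the $L(-1)$-derivative axiom hold on $M$.*

*Proof.* Put $\delta=\sum_{n\in\mathbb Z}y_1^{-n-1}y_2^n$. The Jacobi identity says that
$$D=(y_1-y_2)^rY(v,y_1)Y(\tilde v,y_2)-(-y_2+y_1)^rY(\tilde v,y_2)Y(v,y_1)-\sum_{i\ge0}Y(v_{r+i}\tilde v,y_2)\frac{\partial_{y_2}^i\delta}{i!}$$
vanishes for all $v,\tilde v\in V$ and $r\in\mathbb Z$. Only finitely many vectors of $V$ occur in $D$. Given $\phi$, choose one $k$ for which (5) holds for all of them, and put $P=(y_1-x)^k(y_2-x)^k$. Then
$$P\,D\,\phi(x)b=P\,\phi(x)\,Db=0,$$
because $D=0$ on $X$.

Now $P$ is a unit of $\mathbb C[y_1^{\pm1},y_2^{\pm1}][[x]]$, and this ring acts on series whose exponents of $x$ are bounded below. Hence $D\phi(x)b=0$, and so $D=0$ on $M$.

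The same argument applies to $D=Y(\mathbf 1,y_1)-1$. With $k$ increased by one, it applies to $D=Y(L(-1)v,y_1)-\partial_{y_1}Y(v,y_1)$. ∎

## 4. Proof of the theorem

Fix a point of $\Omega$, with coordinates $(u_0,t_0)$, and continue the chosen logarithms to a neighbourhood of it. Put $T=W_4'\otimes X_3$. Write $F=F(\tau;a,b)$ for $\tau=w'\otimes c$, and extend linearly in $\tau$.

Set $u=u_0$. By (E), $F(\tau;a,b)$ is then, for $t$ near $t_0$, the sum at $x=t$ of a series
$$\Phi(\tau;a,b)\in\mathcal S_{|u_0|}.$$
By Lemma 2 this series is unique, and hence trilinear. For homogeneous vectors it vanishes unless the degrees of $\tau,a,b$ add up to zero.

### Step 1. Bounding the logarithms

Let $T_K$ be the space of all $\tau\in T$ such that $\Phi(\tau;a,b)$ has degree less than $K$ in $\log x$ for all $a,b$. By the last remark, $T_K$ is $\tilde A$-graded. We claim that
$$T=\bigcup_KT_K.$$
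In the semisimple case, $T=T_1$ by hypothesis.

In general, take homogeneous $w',c,a,b$. Only one total degree of $a,b$ contributes, so the constant $K$ in (E) depends only on $w'$ and $c$. Put $\Delta=\mathrm{wt}\,w'-\mathrm{wt}\,a-\mathrm{wt}\,b-\mathrm{wt}\,c$.

Apply Lemma 1 with $v=\omega$ and $f=y$, noting that $\omega[y]_z=L(0)+zL(-1)$. It shows that $u\partial_u+t\partial_t-\Delta$ acts on $F$ as a signed sum of the operators $\mathcal N$ on the four vectors. Its $4R$-th power therefore kills $F$.

Expand (E) as $\sum u^rt^sP_{r,s}(\log u,\log t)$ with polynomials $P_{r,s}$. For each $s$ only finitely many $r$ occur. Lemma 2, applied in $t$ and then in $u$, gives
$$(r+s-\Delta+\partial_1+\partial_2)^{4R}P_{r,s}=0.$$
If $r+s\ne\Delta$, this forces $P_{r,s}=0$. So $(\partial_1+\partial_2)^{4R}P_{r,s}=0$ in every case. Also $\partial_1^KP_{r,s}=0$ by (E). Hence $\partial_2^{K+4R}P_{r,s}=0$, and $w'\otimes c\in T_{K+4R}$. This proves the claim.

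### Step 2. The Ward identity becomes (J)

From now on $u=u_0$, so $p$ and $q$ are fixed. Define operators on $T$, written on the right, by
$$(w'\otimes c)\cdot v[f]=(w'\circ v[f]_\infty)\otimes c-w'\otimes v[f]_qc,\qquad \tau\cdot v_n=\tau\cdot v[(y-p)^n].$$
The Ward identity reads
$$F(\tau\cdot v[f];a,b)=F(\tau;v[f]_{p+t}a,b)+F(\tau;a,v[f]_pb).\tag{6}$$
Apply it to
$$f_t=(y-p-t)^m(y-p)^n=\sum_{i\ge0}\tbinom mi(-t)^i(y-p)^{m+n-i}.$$
For $|t|<|u_0|=|p-q|$, this series converges locally uniformly for $y$ near $q$ and for large $y$.

For functions $f$ that are regular at $q$ and are $O(y^{m+n})$ at $\infty$, the vector $\tau\cdot v[f]$ depends linearly on a fixed finite set of Laurent coefficients at these two points. Therefore
$$\tau\cdot v[f_t]=\sum_{i\ge0}\tbinom mi(-t)^i\,\tau\cdot v_{m+n-i}$$
is a power series in a finite-dimensional subspace of $T$, convergent for $|t|<|u_0|$. Both sides of (6) are thus sums of elements of $\mathcal S_{|u_0|}$, and Lemma 2 gives
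$$\sum_i\tbinom mi(-x)^i\,\Phi(\tau\cdot v_{m+n-i};a,b)=\sum_i\tbinom nix^{n-i}\,\Phi(\tau;v_{m+i}a,b)+\sum_i\tbinom mi(-x)^{m-i}\,\Phi(\tau;a,v_{n+i}b).\tag{7}$$
This includes the case $v=\omega$, $m=0$, $n=0,1,2$. Taking $m=0$ shows that each $T_K$ is stable under all the $v_n$ and $\omega_n$.

### Step 3. The coefficients span a module

Fix $K$, with $K=1$ in the semisimple case. Let $v_n$ and $\omega_n$ act on the full dual $T_K^*$ by transposition. Define a series with coefficients in $T_K^*$ by
$$\langle\mathcal Y(a,x)b,\tau\rangle=\Phi(\tau;a,b),$$
and let $M\subset T_K^*$ be the span of all its coefficients.

By (E), the exponents in $\mathcal Y(a,x)b$ are bounded below. Equation (7) is (J) for $\mathcal Y$, and Lemmas 1(a) and 2 give (D). By (J) with $m=0$, the space $M$ is stable under all the $v_n$ and $\omega_n$. We now check the module axioms.

*Grading.* Let $a,b$ be homogeneous of total degree $\beta$, and put $h=\mathrm{wt}\,a+\mathrm{wt}\,b+s$. Identity (1) used only (D) and (J), so it holds for $\mathcal Y$. It shows that the coefficients of $x^s(\log x)^j$ in $\mathcal Y(a,x)b$ are killed by $(L(0)-h)^{K+2R}$. In the semisimple case they are killed by $L(0)-h$. They are supported on the part of $T_K$ of degree $-\beta$.

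Hence $M=\bigoplus M^{(\beta)}_{[h]}$, where each summand is spanned by the corresponding coefficients. By (E),
$$M^{(\beta)}_{[h]}=0\quad\text{for }h\le N_\beta.$$
By (J) with $m=0$, the operators $v_n$ and $\omega_n$ shift weights and degrees in the usual way. The lower bound then gives $Y(v,y)M\subset M((y))$.

*Jacobi, vacuum and derivative axioms.* If $v_ia=0$ for all $i\ge k$, then (J) with $m=k$ is (5) for $\phi(x)=\mathcal Y(a,x)$. So Lemma 3 applies.

*The $\mathfrak{sl}_2$ axioms.* These are the identities
$$\big[\omega[g],v[f]\big]=\sum_{i=0}^2\tfrac1{i!}(\omega_iv)[g^{(i)}f],\qquad\big[\omega[g],\omega[\tilde g]\big]=\omega[g'\tilde g-g\tilde g']$$
for monomials $f,g,\tilde g$, with $g,\tilde g$ of degree $0$, $1$ or $2$. Laurent expansion respects products and derivatives. So the identities hold for rational $f$ and polynomials $g,\tilde g$ of degree at most $2$, both at $q$ on $X_3$ and at $\infty$ for the right action on $W_4'$. Commutator identities pass to tensor products and duals, so they hold on $T_K^*$. Taking $f,g,\tilde g$ to be powers of $y-p$ gives the axioms on $M$.

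Thus $M$ is a lower bounded module on which $\mathcal N$ is nilpotent (zero in the semisimple case), and $\mathcal Y$ is an intertwining operator of type $\binom{M}{X_1\,X_2}$.

### Step 4. The module $M'$ is strongly graded

By (S2), $M'$ is a lower bounded module. Define
$$\iota:M'\to(X_1\otimes X_2)^*,\qquad\iota(\mu)(a\otimes b)=\langle\mu,\mathcal Y(a,t_0)b\rangle.$$
This map preserves degrees. Comparing (4) with the case $m=0$ of (J) shows that it carries the action on $M'$ to the $P(t_0)$-action.

It is also injective. If $\iota(\mu)=0$, then by (D) all derivatives of the finite sum $\langle\mu,\mathcal Y(a,x)b\rangle$ vanish at $t_0$. By Lemma 2, $\mu$ kills every coefficient of $\mathcal Y$, so $\mu=0$.

Put $Z=X_1\boxtimes_{P(t_0)}X_2$. Let $U\subset M'$ be a submodule generated by finitely many homogeneous vectors. By hypothesis 1, $U$ lies in $\mathcal C$, and hence so does $U'$. Composing $\mathcal Y(\cdot,t_0)$ with the homomorphism $M\to U'$ gives a $P(t_0)$-intertwining map. It factors through a unique homomorphism $Z\to U'$.

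By uniqueness, the transposes $U\to Z'$ are compatible as $U$ grows. They define a homomorphism
$$\theta:M'\to Z',\qquad\langle\theta\mu,a\boxtimes b\rangle=\iota(\mu)(a\otimes b).\tag{8}$$
Since $\iota$ is injective, so is $\theta$. Since $Z'$ is strongly graded, so is $M'$.

### Step 5. The expansion

Given $w'$ and $c$, use Step 1 to choose $K$ with $\tau=w'\otimes c\in T_K$. Let $\tau_h\in M'_{[h]}$ be evaluation at $\tau$ on $M_{[h]}$. It is supported in finitely many degrees. Put
$$\lambda_h=\iota(\tau_h).$$

Property (X1) holds because $\mathcal N$ is nilpotent on $M'$, and zero in the semisimple case.

Property (X3) holds because every $\lambda_h$ lies in the strongly graded module $\iota(M')$.

The subspace in (X4) is the submodule of $\iota(M')$ generated by the finitely many homogeneous components of $\lambda_h$. By hypothesis 1 it is itself an object of $\mathcal C$.

For (X2), take $a,b$ homogeneous. By (2),
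$$(e^{\zeta L(0)}\lambda_h)(a\otimes b)=\big\langle\tau_h,\ \mathcal Y(e^{\zeta L(0)}a,e^\zeta t_0)\,e^{\zeta L(0)}b\big\rangle.$$
This is the part of $\Phi(\tau;e^{\zeta L(0)}a,e^{\zeta L(0)}b)$ with exponent $h-\mathrm{wt}\,a-\mathrm{wt}\,b$, evaluated at $x=e^\zeta t_0$. So the sum over $h$ converges absolutely whenever $|e^\zeta t_0|<|u_0|$. This is a neighbourhood of $\zeta=0$ independent of $a,b$. At $\zeta=0$ the sum is $F(\tau;a,b)$. The theorem is proved. ∎

## 5. Two by-products

**Huang's refinement.** Hypothesis 1 was applied only to finitely generated submodules of $M'\cong\iota(M')$. Each of these is an image of a finite direct sum of cyclic ones. Elements of $\iota(M')$ satisfy the $P(t_0)$-compatibility condition of [IV], since for $\iota(\mu)$ that condition is lower truncation together with (J) at $x=t_0$, paired with $\mu$. So the proof also gives [H2, Theorem 3.1], where hypothesis 1 is assumed only for lower bounded modules generated by one compatible generalized eigenvector.

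**The operator product expansion.** In [VI] this is deduced from the expansion condition by a further argument. Here the second intertwining map is simply evaluation.

**Corollary.** *Assume the hypotheses of the theorem, and let $F$ be of the kind in hypothesis 2. There is a $P(u_0)$-intertwining map $J$ into $\overline{W_4}$, with $Z$ placed at $p$ and $X_3$ at $q$, such that at the chosen point of $\Omega$*
$$F(w'\otimes c;a,b)=\sum_h\big\langle w',J(\pi_h(a\boxtimes b),c)\big\rangle.$$
*Here $\pi_h$ is the projection to weight $h$. Thus a product is an iterate, or an iterate is a product, respectively.*

*Proof.* Choose $R'$ with $\mathcal N^{R'}=0$ on $Z$. Since $\theta$ is injective, $\mathcal N^{R'}=0$ on $M$, whatever $K$ is. By (1), $T_K\subset T_{R'+2R}$ for all $K$. So we may choose $K$ with $T_K=T$.

Define $J_0:M\otimes X_3\to\overline{W_4}$ by $\langle w',J_0(e,c)\rangle=e(w'\otimes c)$. Let $f$ have poles only in $\{p,q,\infty\}$. Its expansion $\sum f_n(y-p)^n$ converges for $0<|y-p|<|u_0|$. So (6), Lemma 2 and the case $m=0$ of (7) give, coefficientwise,
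$$\Phi(\tau\cdot v[f];a,b)=\sum_nf_n\,\Phi(\tau\cdot v_n;a,b).$$
That is, $e(\tau\cdot v[f])=(v[f]_pe)(\tau)$ for all $e\in M$. These are the Jacobi and $\mathfrak{sl}_2$ relations for $J_0$.

By (8), the transpose $\theta':Z\to M''=M$ sends $a\boxtimes b$ to $\mathcal Y(a,t_0)b$, weight by weight. Take $J(e,c)=J_0(\theta'e,c)$ and apply Step 5 with $\zeta=0$. ∎
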